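# How much of the AC loss of DNA can be electronic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The millimeter wave conductivity of DNA has been assigned to hydration water, largely because double and single stranded films absorb alike. We turn this comparison into an exact bound on the power dissipated along the backbone. The bound allows arbitrary interactions among hopping charges and overdamped dipoles, and needs no model of the water spectrum. If removing the hopping lowers a weighted integral of the conductivity by a fraction $\delta\le1/2$, the backbone's share $S$ of that integral obeys $\sin^2(\pi S/2)\le\sin\pi\delta$. We also find the best possible bound, which tends to $\sqrt{2\delta/\pi}$. The limit becomes linear in $\delta$ for a biexponential spectrum, and a square root law survives when the backbone absorbs resonantly.

---

The origin of the AC conductivity of DNA has been disputed for over twenty years. The double helix is an excellent DC insulator [1], yet it absorbs strongly at microwave and far infrared frequencies, and this loss was first attributed to electrons [2,3]. Briman, Armitage, Helgren and Grüner [4] reassigned it to water. Between 0.1 and 1 THz they found that double stranded (ds) and single stranded (ss) films conduct equally within error, although transport along the bases should be much weaker in ssDNA. They also described most of their data with a biexponential Debye model.

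Later transport measurements on both forms supported the dominance of water [5], but other work did not. Hübsch *et al.* [6] calculated an electronic absorption of roughly a tenth of the measured loss, and argued that defects could make it comparable. Kitano *et al.* [7] found a 10.7 GHz conductivity in dry powders well above the single molecule water term, and ascribed it to carriers. The proper description of even pure water below 1 THz is still under study [8].

The ds/ss comparison is attractive because it seems to need no such description. However, reading the difference of two spectra as the loss of the backbone presumes that losses add. They need not, since a moving charge changes the field on nearby dipoles. Opening an electronic channel can lower the loss in the water and leave the total almost unchanged. Does agreement between the films then limit the electronic loss at all? How close must it be? Does the answer depend on how the electrons absorb?

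Here we answer these questions, replacing the qualitative conclusion of Ref. [4] with an optimal inequality. To our knowledge, no upper bound on the backbone dissipation has previously been derived from this comparison. Thermodynamic inequalities for the response to changes of rates [9] limit dissipation from below. Our main tool is Hirschman's form of the three lines theorem [10], used as in quantum information theory [11]. The work is theoretical and reports no new data.

We describe the film by any finite number of joint configurations $n$ of solvent and carriers, with equilibrium probabilities $p_n$ and dipole moments $P_n$ of zero mean. The energies are arbitrary, so disorder, local fields and polaronic binding are included. The rates $\Gamma_{nn'}$ obey detailed balance in the applied field $E$. We set $k_BT$ and the volume to one, and write the perturbed probabilities as $p_n(1+\phi_n)$. To first order, the net flux from $n$ to $n'$ is $p_n\Gamma_{nn'}(u_{n'}-u_n)$, where $u=EP-\phi$. Hence

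$$\dot\phi=Lu,\qquad L=L_w+L_e, \tag{1}$$

with $(Lu)_n=\sum_{n'}\Gamma_{nn'}(u_n-u_{n'})$. Here $L_e$ contains the hops along the backbone. All other moves, including those of counterions, are in $L_w$ and will be called water.

Both operators are symmetric and nonnegative in the product $\langle f,g\rangle=\sum p_n\bar f_ng_n$. We take the dynamics to be ergodic and discard the constant vector, so that $L>0$. Each link dissipates its flux times its affinity [12], which is $p_n\Gamma_{nn'}(u_n-u_{n'})^2$. The backbone therefore dissipates $\langle u,L_eu\rangle$.

Equation (1) also governs overdamped harmonic coordinates, and these realize every pair of real nonnegative matrices. To see this, give coordinates $x_w$ and $x_e$ unit friction and the energy $\frac12\|\phi\|^2-E\langle P,\phi\rangle$, where $\phi=L_w^{1/2}x_w+L_e^{1/2}x_e$. Then Eq. (1) holds and $\|\dot x_e\|^2=\langle u,L_eu\rangle$. Optimality below refers to all systems obeying Eq. (1).

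For $E=e^{st}$ one obtains

$$u(s)=\frac{s}{s+L}P,\qquad \sigma(s)=s\langle P,P-u(s)\rangle=\sum_j\frac{s\lambda_jP_j^2}{s+\lambda_j}, \tag{2}$$

where $\lambda_j$ are the eigenvalues of $L$ and $P_j$ the components of $P$ in its eigenbasis. At $s=i\omega$ the measured conductivity is $\sigma_1(\omega)=\mathrm{Re}\,\sigma=\langle u,Lu\rangle$. The part of it dissipated in the backbone is $D_e(\omega)=\langle u,L_eu\rangle$.

We state the premise of the ds/ss comparison as follows. The control film has the same equilibrium state and water dynamics, but its hopping is slowed by a factor $0\le\kappa<1$. Its operator is $L_\kappa=L_w+\kappa L_e$ and its conductivity is $\sigma_\kappa$. For any $0<\theta<1$ define

$$W=\int_0^\infty\!\sigma_1\,\omega^{\theta-2}d\omega,\qquad \delta=1-\frac{W_\kappa}{W},\qquad S=\frac1W\int_0^\infty\! D_e\,\omega^{\theta-2}d\omega, \tag{3}$$

where $W_\kappa$ is the same integral for the control. The two spectra determine $\delta$, and $S$ is the unknown share of the backbone. For $\kappa=0$, additive losses would give $S=\delta$.

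Our result is expressed through three functions of a real variable $\xi$:

$$w=\frac{\sin\pi\theta}{\cosh2\pi\xi+\cos\pi\theta},\qquad \rho=\frac{w\cosh\pi\xi}{\sin(\pi\theta/2)},\qquad c_h=\max\Big\{\kappa,\min\Big\{1,\frac{h}{\cosh\pi\xi}\Big\}\Big\}.$$

Integrals over $\xi$ run over the real line, with $\int w=\theta$ and $\int\rho=1$. As $h$ increases from $\kappa$ to infinity, $\int w\ln c_h$ increases continuously from $\theta\ln\kappa$ to zero. *For $0<\delta<1-\kappa^\theta$, every system obeying Eq. (1) satisfies*

$$S\le S_{\max}=\frac{1}{1-\kappa}\int\rho\,(1-c_h)\,d\xi,\qquad\text{where}\quad\int w\ln c_h\,d\xi=\ln(1-\delta). \tag{4}$$

*Moreover, there are systems whose $(\delta,S)$ lies arbitrarily close to any point of this curve.*

To prove Eq. (4), we express both $S$ and $\delta$ through one function. Let

$$g=\frac{L^{\theta/2}P}{\|L^{\theta/2}P\|},\qquad g_\xi=L^{i\xi}g,\qquad C=L^{-1/2}L_\kappa L^{-1/2},\qquad c(\xi)=\langle g_\xi,Cg_\xi\rangle .$$

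Since $\kappa L\le L_\kappa\le L$, we have $\kappa\le c\le1$. We also put $B=L^{-1/2}L_eL^{-1/2}$ and $b(\xi)=\langle g_\xi,Bg_\xi\rangle=(1-c)/(1-\kappa)$.

Partial fractions in Eq. (2) give

$$D_e(\omega)=\sum_{j,l}B_{jl}P_jP_l\frac{\sqrt{\lambda_j\lambda_l}}{\lambda_j+\lambda_l}\left[\frac{\lambda_j\omega^2}{\lambda_j^2+\omega^2}+\frac{\lambda_l\omega^2}{\lambda_l^2+\omega^2}\right].$$

Now $\int_0^\infty\lambda\omega^\theta(\lambda^2+\omega^2)^{-1}d\omega=\pi\lambda^\theta/[2\cos(\pi\theta/2)]$. It follows that $W\propto\langle P,L^\theta P\rangle$ and, with $x_{jl}=\ln(\lambda_j/\lambda_l)$,

$$S=\sum_{j,l}B_{jl}\,g_jg_l\,\frac{\cosh(\theta x_{jl}/2)}{\cosh(x_{jl}/2)}=\int\rho\,b\,d\xi . \tag{5}$$

The last step is the standard transform $\int\rho\,e^{i\xi x}d\xi=\cosh(\theta x/2)/\cosh(x/2)$, a device familiar from the theory of matrix means [13].

We next use Hirschman's inequality [10,11]. Let a vector function $G$ be bounded and analytic on the strip $0\le\mathrm{Re}\,z\le1$, with $\|G\|\le1$ on $\mathrm{Re}\,z=0$. Then

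$$\ln\|G(\theta)\|^2\le\int w(\xi)\ln\|G(1+2i\xi)\|^2\,d\xi .$$

Choose $G(z)=L_\kappa^{z/2}L^{-z/2}g$, with powers of $L_\kappa$ set to zero on its kernel. Then $\|G(\theta)\|^2=1-\delta$ and $\|G(1+2i\xi)\|^2=c(-\xi)$. Since $w$ is even,

$$\ln(1-\delta)\le\int w\ln c\,d\xi. \tag{6}$$

At each $\xi$, the expression $c\cosh\pi\xi-h\ln c$ is smallest on $[\kappa,1]$ at $c=c_h$. Multiplying by $w$, integrating, and using Eq. (6), we find

$$\sin(\pi\theta/2)\int\rho\,(c-c_h)\,d\xi\ \ge\ h\int w\,(\ln c-\ln c_h)\,d\xi\ \ge\ 0 .$$

Together with Eq. (5), this proves the bound.

To show that it cannot be lowered, we need a converse to Eq. (6). If $C$ is invertible, then $1=\langle G(\theta),G(-\theta)\rangle\le\|G(\theta)\|\,\|G(-\theta)\|$. Hirschman's inequality for $G(-z)$ therefore gives

$$\ln(1-\delta)\ge-\int w\ln\langle g_\xi,C^{-1}g_\xi\rangle\,d\xi. \tag{7}$$

Equations (6) and (7) meet when every $g_\xi$ is nearly an eigenvector of $C$.

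This can be arranged. Take an odd number $N$ of modes, with $\lambda_j=e^{j/\sqrt N}$ and $g_j=N^{-1/2}$. The vectors $g_{\xi_m}$ with $\xi_m=2\pi m/\sqrt N$ and $|m|<N/2$ form an orthonormal basis. Let $C$ have these eigenvectors, with eigenvalues $c_h(\xi_m)$. It is real because $c_h$ is even. The system is

$$L_e=\frac{L^{1/2}(1-C)L^{1/2}}{1-\kappa},\qquad L_w=\frac{L^{1/2}(C-\kappa)L^{1/2}}{1-\kappa},\qquad P=L^{-\theta/2}g,$$

and both matrices are nonnegative. Summing a geometric series gives

$$|\langle g_{\xi_m},g_\xi\rangle|\le\big|N\sin[(\xi-\xi_m)/(2\sqrt N)]\big|^{-1}.$$

For fixed $\xi$, the weight of $g_\xi$ on those $\xi_m$ beyond any fixed distance from $\xi$ is thus $O(N^{-1/2})$. When $\kappa>0$, it follows that $\langle g_\xi,C^{\pm1}g_\xi\rangle\to c_h(\xi)^{\pm1}$. Dominated convergence in Eqs. (5)–(7) then gives equality in Eq. (4) as $N\to\infty$. For $\kappa=0$, replace $c_h$ by $\max(c_h,\epsilon)$ and let $\epsilon\to0$ afterwards. This completes the proof.

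In the extremal systems the rates are evenly spaced on a logarithmic scale, with strengths $\lambda_jP_j^2\propto\lambda_j^{1-\theta}$. Their conductivity is a power law over a wide range, which is the form originally reported for DNA [3]. We do not suggest that their couplings are those of real DNA.

A closed form follows at little cost. Jensen's inequality in Eq. (6) gives $1-\delta\le(\theta^{-1}\int wc)^\theta\le1-\int w(1-c)$, so that

$$\int w\,b\,d\xi\le\frac{\delta}{1-\kappa}. \tag{8}$$

In particular, $\delta=0$ forces $S=0$. Because $\rho/w$ increases with $|\xi|$, the largest $\int\rho b$ allowed by Eq. (8) and $0\le b\le1$ occurs when $b=1$ for $|\xi|>\xi_0$ and $b=0$ otherwise. For $\theta=1/2$ this choice has $\int wb=\pi^{-1}\arcsin(\mathrm{sech}\,2\pi\xi_0)$ and $\int\rho b=2\pi^{-1}\arcsin\sqrt{\mathrm{sech}\,2\pi\xi_0}$. Eliminating $\xi_0$ gives

$$\sin^2\frac{\pi S}{2}\le\sin\frac{\pi\delta}{1-\kappa},\qquad\theta=\tfrac12,\quad\delta\le\tfrac12(1-\kappa). \tag{9}$$

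With an insulating control ($\kappa=0$), water thus accounts for most of the weighted loss whenever $\delta<1/6$. Differences of 10%, 5% and 1% limit the backbone to 38%, 26% and 12%, whatever the shape of the spectrum.

The optimal bound is also simple at small $\delta$. For $\theta=1/2$ and large $h$, the integrals in Eq. (4) become $\delta\simeq(1-\kappa^2)/(4\pi h^2)$ and $S_{\max}\simeq(1+\kappa)/(\sqrt2\,\pi h)$. Therefore

$$S_{\max}\simeq\left[\frac2\pi\,\frac{1+\kappa}{1-\kappa}\,\delta\right]^{1/2}. \tag{10}$$

Even with $\kappa=0$, a difference of 1% can conceal an electronic share of about 8%. Simple subtraction can underestimate the share by an arbitrarily large factor.

The second observation of Ref. [4], the biexponential form, removes this square root. Suppose that the dsDNA spectrum contains only two rates, with ratio $e^x$. Then $b=A(1+\zeta\cos x\xi)$ for some constants $A$ and $\zeta$, and $b\ge0$ requires $|\zeta|\le1$. Taking $\theta=1/2$ and $y=\cosh(x/4)$, we have

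$$S=A\Big(1+\frac{\zeta y}{2y^2-1}\Big),\qquad\int wb\,d\xi=\frac A2\Big(1+\frac\zeta y\Big).$$

Their ratio is largest at $\zeta=-1$, so Eq. (8) gives

$$S\le\frac{K\delta}{1-\kappa},\qquad K=\frac{2y(2y+1)}{2y^2-1}\le6 . \tag{11}$$

For the times 8.5 ps and 170 fs used in Ref. [4], $e^x=50$ and $K<3.4$. This holds for any amplitudes of the two processes, and hence at every humidity where the model applies.

The two-rate form need not be exact. If other modes carry a fraction $\epsilon$ of $W$, deleting them from $g$ changes $\sqrt b$ by at most $\sqrt\epsilon$. The triangle inequality then gives

$$\sqrt S\le\sqrt K\Big(\sqrt{\delta/(1-\kappa)}+\sqrt{\epsilon/2}\Big)+\sqrt\epsilon .$$

So far the carriers have hopped incoherently. Photon assisted transitions between localized states are resonant, and require a frequency dependent backbone response. We couple such a backbone linearly to the water by replacing $L_e$ with an admittance matrix $Y(s)$:

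$$[s+L_w+Y(s)]u=sP,\qquad \sigma=s\langle P,P-u\rangle,\qquad D_e=\mathrm{Re}\langle u,Y(i\omega)u\rangle .$$

We take $Y$ to be symmetric, rational with real coefficients, and bounded with nonnegative Hermitian part for $\mathrm{Re}\,s\ge0$. We also assume that the coupled system has no undamped resonance. This permits any number of arbitrarily narrow absorption lines. The control has $Y=0$, with solution $u_0$ and conductivity $\sigma_0$. *For every such backbone,*

$$S\le v\,\big(1+\sqrt{1+v}\,\big)^2,\qquad v=\frac{\sqrt\delta}{\sin(\pi\theta/2)}. \tag{12}$$

The exponent is optimal, since constant $Y$ is included. We do not claim that the prefactor is, and it demands much closer agreement between the films than Eq. (9) does.

For the proof, put $Z=(s+L_w)^{-1}$ and $M=Y(1+ZY)^{-1}$. Then $\sigma-\sigma_0=\langle\bar u_0,Mu_0\rangle$. At $s=i\omega$, let $R=\mathrm{Re}\,M$, a real symmetric matrix, and $Q=\mathrm{Re}\,Z=L_w/(L_w^2+\omega^2)$. For any vector $f$, set $J=Mf$ and $f'=f-ZJ$. Then $J=Yf'$ and

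$$\langle f,Rf\rangle=\mathrm{Re}\langle f,J\rangle=\mathrm{Re}\langle f',Yf'\rangle+\langle J,QJ\rangle .$$

Both terms on the right are nonnegative, so $\|f\|_R^2=\langle f,Rf\rangle$ defines a seminorm. Taking $f=u_0$ gives $D_e\le\|u_0(i\omega)\|_R^2$. Taking $f=Q^{1/2}\psi$ gives $\|f\|_R^2\le\|\psi\|\,\|Q^{1/2}J\|\le\|\psi\|\,\|f\|_R$, and hence $\|Q^{1/2}\psi\|_R\le\|\psi\|$.

Both $M$ and $\sigma-\sigma_0$ are bounded and analytic in the right half plane. For $s>0$ they obey Poisson's formula, $F(s)=\frac2\pi\int_0^\infty s\,\mathrm{Re}F(i\omega)(s^2+\omega^2)^{-1}d\omega$. Evaluating $\int_0^\infty(\sigma-\sigma_0)s^{\theta-2}ds$ with each of the two formulas yields

$$\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{s^{\theta-1}\|u_0(s)\|^2_{R(\omega)}}{s^2+\omega^2}\,ds\,d\omega=\frac{\delta\,W}{\sin(\pi\theta/2)} . \tag{13}$$

In particular $\delta\ge0$. Define $V(\omega)=\frac2\pi\int_0^\infty\|u_0(s)\|_{R(\omega)}\,\omega(s^2+\omega^2)^{-1}ds$. The Cauchy–Schwarz inequality with weight $(s/\omega)^{1-\theta}$ turns Eq. (13) into $\int_0^\infty V^2\omega^{\theta-2}d\omega\le v^2W$.

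It remains to pass from real $s$ to $i\omega$, for which we use a formula of Carleman type [14]. For $k>0$ and $q=e^{-\pi k/2}$,

$$u_0(i\omega)-q^2u_0(-i\omega)=2iq\,\omega\Big(\frac{L_w}{\omega}\Big)^{ik}QP+\frac{1-q^4}{\pi q}\int_0^\infty\Big(\frac s\omega\Big)^{ik}\frac{\omega\,u_0(s)}{s^2+\omega^2}\,ds . \tag{14}$$

For each eigenvalue $\lambda>0$ of $L_w$, this is Cauchy's representation of $\lambda^{1+ik}/(\lambda^2+\omega^2)$ by its two poles and its cut along the negative axis. The case $\lambda=0$ follows by continuity.

Since $R$ is real, the vectors $u_0(\pm i\omega)$ have equal seminorms. The first term on the right has seminorm at most $2q\omega\|Q^{1/2}P\|=2q[\mathrm{Re}\,\sigma_0(i\omega)]^{1/2}$. With $t=2q/(1-q^2)$ we obtain

$$\sqrt{D_e}\le t\sqrt{\mathrm{Re}\,\sigma_0}+V\sqrt{1+t^{-2}} .$$

The triangle inequality with the weight of Eq. (3) gives $\sqrt S\le t+v\sqrt{1+t^{-2}}$. Choosing $t=\sqrt v$, or letting $t\to0$ if $v=0$, proves Eq. (12).

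The quantity $\delta$ involves the whole relaxation spectrum, whereas Ref. [4] covers one decade. For incoherent hopping, a weaker statement holds on any band. *If the complex conductivities satisfy $|\sigma-\sigma_\kappa|\le\eta|\sigma|$ for $\omega_1\le\omega\le\omega_2$, with $\eta\le1$, then throughout that band*

$$D_e(\omega)\le\frac{K'\eta^\gamma}{1-\kappa}\,|\sigma(i\omega)|, \tag{15}$$

*where $K'$ and $\gamma>0$ depend only on $\omega_2/\omega_1$.*

Indeed, for $s>0$ one has $\sigma_\kappa(s)=\min_f[\langle f,L_\kappa f\rangle+s\|P-f\|^2]$. The trial vector $f=u(s)$ gives

$$(1-\kappa)\|L_e^{1/2}u(s)\|^2\le\sigma(s)-\sigma_\kappa(s). \tag{16}$$

Choose units with $\omega_1=\sigma(1)=1$. In the sector $|\arg s|<3\pi/4$ we have $|s+\lambda|\ge(|s|+\lambda)/3$ and $\sigma_\kappa(|s|)\le\sigma(|s|)\le1+|s|$. The analytic functions

$$F_1=\frac{\sigma-\sigma_\kappa}{1+s},\qquad F_2=\frac{\sqrt{1-\kappa}\,L_e^{1/2}u}{1+s}$$

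are therefore bounded there by absolute constants. By the two constants theorem [15], an analytic function bounded by one in the sector and by $\eta$ on a segment is bounded elsewhere by $\eta^m$, where $m>0$ is the harmonic measure of the segment. Applied to $F_1$, this carries the estimate from the band to the real interval $[1,2]$. Equation (16) transfers it to $F_2$, and a second application returns it to the band. Finally, Eq. (2) gives $\sqrt2\,|\sigma(i\omega)|\ge\sigma(\omega)\ge1$ on the band, which proves Eq. (15).

The main limitation of these results is the premise about the control. Modest differences in kinetics are harmless. If the true control operator is at most $(1+\epsilon)L_\kappa$, operator monotonicity of $L^\theta$ shows that Eqs. (4), (9) and (11) hold with the measured $1-\delta$ divided by $(1+\epsilon)^\theta$. Differences in equilibrium structure are not covered. Neither is the proposal of Ref. [6] that electrons absorb equally in both forms, which corresponds to $\kappa=1$. The bounds also do not separate water from counterions. Since the data of Ref. [4] do not determine $\delta$, the percentages above are requirements on a measurement rather than values for those films.

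Isotope substitution offers a control that avoids denaturation, because the classical equilibrium state does not depend on masses. Suppose that heavy water multiplies every rate in $L_w$ by $\kappa$ and leaves the hopping rates unchanged. The ordinary film, with all its rates rescaled by $\kappa$, is then exactly the control for the deuterated one. Equation (4) applies with $\delta=1-\kappa^\theta W_{\rm H_2O}/W_{\rm D_2O}$.

In conclusion, agreement between DNA and a control with suppressed hopping does limit the electronic loss, however strongly the carriers interact with the water. Equation (4) is the best such limit in terms of $\delta$. It scales as the square root of the difference between the films, and it becomes linear when the spectrum is biexponential. The two observations of Ref. [4] are thus considerably stronger together than the comparison is alone. Nothing in the derivation is specific to DNA, and the same bounds apply whenever a reference spectrum is used to isolate one loss channel of a relaxing material.

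---

[1] Y. Zhang, R. H. Austin, J. Kraeft, E. C. Cox, and N. P. Ong, Phys. Rev. Lett. **89**, 198102 (2002).

[2] P. Tran, B. Alavi, and G. Grüner, Phys. Rev. Lett. **85**, 1564 (2000).

[3] E. Helgren *et al.*, arXiv:cond-mat/0111299.

[4] M. Briman, N. P. Armitage, E. Helgren, and G. Grüner, Nano Lett. **4**, 733 (2004); arXiv:cond-mat/0303240.

[5] T. Kleine-Ostmann *et al.*, Appl. Phys. Lett. **88**, 102102 (2006).

[6] A. Hübsch, R. G. Endres, D. L. Cox, and R. R. P. Singh, Phys. Rev. Lett. **94**, 178102 (2005).

[7] H. Kitano, K. Ota, and A. Maeda, arXiv:cond-mat/0608020.

[8] L. Najm Alsayed, F. Pabst, G. Cassone, A. Hassanali, and F. Novelli, arXiv:2607.06780.

[9] K. Ptaszyński, T. Aslyamov, and M. Esposito, arXiv:2406.08361.

[10] I. I. Hirschman, J. Analyse Math. **2**, 209 (1952).

[11] D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017), Theorem 3.1; M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, Ann. Henri Poincaré **19**, 2955 (2018).

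[12] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[13] F. Hiai and H. Kosaki, Indiana Univ. Math. J. **48**, 899 (1999).

[14] L. Aizenberg, *Carleman's Formulas in Complex Analysis* (Kluwer, 1993).

[15] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995). For related power laws in the extrapolation of a permittivity, see Y. Grabovsky and N. Hovsepyan, arXiv:2009.12441.
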